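\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness structures without convexity]{Generalized ergodic problems: uniqueness structures without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

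\begin{abstract}
We consider the Hamilton-Jacobi equation $H(x,u,Du)=0$ in the flat torus.
For every continuous coercive $H$ that is nondecreasing in $u$, we show that solutions are ordered by their integrals against a family of measures defined from $H$ alone. No convexity is assumed.
When $H$ is convex in the gradient, we determine exactly which families of measures give a comparison principle.
We also prove a version without monotonicity, and settle a question of Jing, Mitake and Tran on their prototype equation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\[
{\rm (E)}\qquad H(x,u,Du)=0\qquad\text{in }\T^n,
\]
where $H=H(x,r,p)$ is continuous on $\T^n\times\R\times\R^n$.
This is the generalized ergodic problem of \cite{JMT}, with the ergodic constant absorbed into $H$.
Solutions, subsolutions and supersolutions are continuous functions, understood in the viscosity sense.

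Unless $H$ is strictly increasing in $r$, (E) may have many solutions, and one asks what data determine them.
Jing, Mitake and Tran \cite[Theorem 1.5]{JMT} constructed a family $\cM_\ad$ of adjoint measures such that two solutions satisfy $u_1\le u_2$ as soon as $\int u_1\,d\nu\le\int u_2\,d\nu$ for all $\nu\in\cM_\ad$.
They need $H$ to be smooth and jointly convex in $(r,p)$.
Their measures are built from all the solutions of (E), and they ask whether this can be avoided.
Our aim is to remove the convexity, the smoothness, and the dependence on the solutions.

\subsection{Assumptions}
We use the following conditions.
\begin{itemize}
\item[(A1)] $H(x,r,p)\to+\infty$ as $|p|\to\infty$, uniformly for $x\in\T^n$ and $r$ in bounded sets.
\item[(A2)] $H$ is nondecreasing in $r$.
\item[(A3)] $H$ is convex in $p$.
\end{itemize}
The theorem of \cite{JMT} assumes (A2), joint convexity in $(r,p)$, and
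\begin{itemize}
\item[(B)] $H$ is $C^2$, uniformly Lipschitz in $r$ and superlinear in $p$, and $\frac12H^2+D_xH\cdot p\to+\infty$ as $|p|\to\infty$, uniformly in $(x,r)$.
\end{itemize}

\subsection{Main results}
We work with \emph{flat Mather measures} (Definition \ref{def:M}).
For $H\in C^1$, these are the compactly supported probability measures $\mu$ in the variables $(x,r,p)$ with two properties.
First, $H(x,r+t,p)=0$ on $\supp\mu$ for all small $|t|$. Second,
\[
\int \big(D_pH\cdot(D_x\phi+\phi_r\,p)-D_xH\cdot D_p\phi\big)\,d\mu\ge0
\quad\text{for all smooth $\phi$ convex in $p$.}
\]
Let $\cM$ be the set of their $x$-marginals. It is defined from $H$ alone.
Let $\cM_0\subset\cM$ consist of the marginals of those $\mu$ whose support contains a point with $r<w(x)$ for some subsolution $w$.
Our main result is the following.

\begin{thm}\label{thm:main}
Assume {\rm (A1), (A2)}. Let $u$ be a subsolution and $v$ a supersolution to {\rm (E)}.
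If $m=\max_{\T^n}(u-v)>0$, then some $\nu\in\cM_0$ is supported in $\{u-v=m\}$. Consequently,
\[
\int_{\T^n}u\,d\nu\le\int_{\T^n}v\,d\nu\quad\text{for all }\nu\in\cM
\qquad\Longrightarrow\qquad u\le v .
\]
In particular, two solutions that agree on $M:=\ol{\bigcup_{\nu\in\cM}\supp\nu}$ are equal.
\end{thm}

For convex Hamiltonians independent of $r$, such results belong to weak KAM theory; see \cite{FS,MT}.
For (E), the strongest earlier results we know are due to Liu and Zhang \cite{LZ}, who build on \cite[Theorem 4.1]{CFZZ}.
They assume (A1)--(A3) and the existence and continuity of $H_r$, and use Mather measures attached to one of the two solutions.
They obtain a family independent of the solutions when $H$ is also convex in $r$.
Their proofs use calibrated curves, which are not available without (A3).

For nonconvex $H(x,p)$, Mather measures were constructed by Cagnetti, Gomes and Tran \cite{CGT} with the adjoint method of Evans \cite{Ev}; see also \cite{Tr}.
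Our inequality for convex $\phi$ is modelled on their dissipation identity (Remark \ref{rem:def}).
A different, metric approach to nonconvex equations is given in \cite{MS}.
We have not found a comparison principle in terms of such measures in the literature, even for smooth nonconvex $H$ independent of $r$.
Example \ref{ex:diss} shows that measures invariant under the Hamiltonian flow would not suffice.

In the convex case, Theorem \ref{thm:main} has an exact converse.

\begin{thm}\label{thm:sharp}
Assume {\rm (A1)--(A3)}. For a set $\cN$ of probability measures on $\T^n$, the following are equivalent.
\begin{itemize}
\item[(a)] Whenever a subsolution $u$ and a supersolution $v$ satisfy $\int u\,d\nu\le\int v\,d\nu$ for all $\nu\in\cN$, we have $u\le v$.
\item[(b)] For each $\nu_0\in\cM_0$, some measure in the weak closure of $\cN$ is supported in $\supp\nu_0$.
\end{itemize}
Moreover, {\rm (E)} has more than one solution if and only if $\cM_0\ne\emptyset$.
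\end{thm}

Thus, for subsolutions and supersolutions, comparison on a closed set $A$ implies comparison everywhere exactly when $A$ meets the support of every $\nu\in\cM_0$.

Assumption (A2) cannot be dropped from Theorem \ref{thm:main}. In \cite[Example 4]{JMT}, $H$ is strictly decreasing in $r$, so $\cM=\emptyset$, and yet there are two solutions.
The next result is a substitute that needs neither (A2) nor (A3). For $H\in C^1$, put
\[
B\psi=D_pH\cdot(D_x\psi+\psi_r\,p)-(D_xH+H_r\,p)\cdot D_p\psi+H_r\psi .
\]

\begin{thm}\label{thm:nonmon}
Assume {\rm (A1)} and $H\in C^1$. Let $I$ be a compact interval, and take $R>0$ such that $H>0$ for $r\in I$, $|p|\ge R$.
Let $u,v$ be solutions with values in $I$, and suppose $\Omega=\{u>v\}\neq\emptyset$.
Then there is a probability measure $\mu$ on
\[
Z=\{(x,r,p)\,:\,x\in\ol\Omega,\ v(x)\le r\le u(x),\ H(x,r,p)=0\}
\]
such that
\begin{equation}\label{eq:sub}
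\int B\psi\,d\mu\le0\quad\text{for all smooth $\psi$ concave in $p$ with $\psi\ge0$ on }\T^n\times I\times\ol B_R .
\end{equation}
\end{thm}

Hence an open set is a uniqueness set for solutions with values in $I$ if it meets the projected support of every probability measure on $\{H=0,\ r\in I\}$ satisfying \eqref{eq:sub}.
The choice $\psi=1$ gives $\int H_r\,d\mu\le0$.
For Tonelli Hamiltonians, a uniqueness criterion based on the sign of this integral was proved in \cite{RWY}. It uses a different class of measures, and we do not claim to recover it.

Our last two results concern the adjoint measures themselves.

\begin{prop}\label{prop:ad}
Assume {\rm (A2), (A3), (B)}. If two solutions satisfy $\int u_1\,d\nu\le\int u_2\,d\nu$ for all $\nu\in\cM_\ad$, then $u_1\le u_2$.
\end{prop}

\begin{prop}\label{prop:prot}
Let $H=|p|^k-V(x)+f(r)$, where $k\ge2$, $V\in C^2(\T^n)$, $\min V=0$, and $f\in C^2(\R)$ is convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$.
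Then $\delta_{x_0}\in\cM_\ad$ for every $x_0\in\{V=0\}$, and $\bigcup_{\nu\in\cM_\ad}\supp\nu=\{V=0\}$.
\end{prop}

The first is \cite[Theorem 1.5]{JMT} with joint convexity weakened to convexity in $p$.
The second answers the question at the end of \cite{JMT}, where one inclusion is given and equality is left open.

Two points remain unresolved. Without (A3), $\cM_0$ may contain measures that are not needed (Example \ref{ex:extra}), and we have no exact criterion.
We also do not know whether the particular family $\cM_\ad$ suffices without (A3).

\subsection*{Organization of the paper}
Section \ref{sec:structure} defines the measures and proves Theorems \ref{thm:main} and \ref{thm:sharp}.
Nonconvex examples are collected in Section \ref{sec:ex}.
Theorem \ref{thm:nonmon} is proved in Section \ref{sec:nonmon}, and Propositions \ref{prop:ad} and \ref{prop:prot} in Section \ref{sec:ad}.

\section{Uniqueness structure of solutions to (E)}\label{sec:structure}

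\subsection{Preliminaries}
Functions on $\T^n$ are identified with periodic functions on $\R^n$. We write $D^+$ and $D^-$ for super- and subdifferentials.
We use the following standard facts.
Under (A1), subsolutions are Lipschitz.
Under (A2), lowering a subsolution or raising a supersolution by a constant preserves the property.
Under both, if a subsolution lies below a supersolution $v$, then the largest subsolution below $v$ is a solution (Perron's method \cite{Is}).
Finally, let $g$ be a minimum of cones $a+\Lambda\dist(\cdot,y)$. If the minimum at $x$ is attained by a cone with vertex $y\ne x$, then
\begin{equation}\label{eq:cone}
|p|\ge\Lambda\quad\text{for all }p\in D^-g(x),
\end{equation}
as one sees by moving from $x$ towards $y$.

Our method is to double the variables as in \cite{CL}, with the Legendre transform of an arbitrary convex test function as the penalization.
Let $\phi(x,r,p)$ be smooth, with $D_p^2\phi$ bounded below by a positive multiple of the identity, and set
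\[
\ell(x,r,\omega)=\max_{p\in\R^n}\{p\cdot\omega-\phi(x,r,p)\}.
\]
Then $\ell$ is smooth, and superlinear in $\omega$ locally uniformly in $(x,r)$. At $p=D_\omega\ell$ we have
\[
\omega=D_p\phi,\qquad \ell=p\cdot D_p\phi-\phi,\qquad D_x\ell=-D_x\phi,\qquad \ell_r=-\phi_r .
\]

\begin{lem}\label{lem:step}
Let $w\in C(\T^n)$, $\tau>0$ and $x\in\R^n$. Let $y$ minimize
\[
y\mapsto w(y)+\tau\ell\Big(y,w(y),\frac{x-y}{\tau}\Big).
\]
Put $p=D_\omega\ell(y,w(y),\frac{x-y}\tau)$ and $z=(y,w(y),p)$. Then $x=y+\tau D_p\phi(z)$. If $\tau\phi_r(z)<1$, then
\[
p':=p+\tau\,\frac{D_x\phi(z)+\phi_r(z)p}{1-\tau\phi_r(z)}\in D^-w(y).
\]
\end{lem}

\begin{proof}
The first claim is the relation $\omega=D_p\phi$.
Let $F(y',r)=r+\tau\ell(y',r,\frac{x-y'}\tau)$. At $(y,w(y))$ we have $F_r=1-\tau\phi_r(z)>0$ and $D_{y'}F=-p-\tau D_x\phi(z)$.
The implicit function theorem gives a smooth $\chi$ near $y$ with $\chi(y)=w(y)$, $D\chi(y)=p'$, and $F(y',\chi(y'))=F(y,w(y))$.
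Since $F(y',w(y'))\ge F(y,w(y))$, $w$ is continuous and $F_r>0$, we get $w\ge\chi$ near $y$.
\end{proof}

Measures are produced by the familiar duality between Lyapunov functions and closed measures (compare \cite{Su}).

\begin{lem}\label{lem:HB}
Let $\Gamma$ be a nonempty compact metric space, and let $\mathcal C\subset C(\Gamma)$ be a convex cone containing no strictly negative function.
Then there is a probability measure $\mu$ on $\Gamma$ with $\int g\,d\mu\ge0$ for all $g\in\mathcal C$.
\end{lem}

\begin{proof}
Separate $\mathcal C$ from the open convex cone of strictly negative functions by the Hahn-Banach theorem. The separating functional is a nonzero nonnegative measure, which we normalize.
\end{proof}

\subsection{Flat Mather measures}
Let $H^\eta$ be the standard mollification of $H$ in $(x,p)$ at scale $\eta$.
We call $H$ \emph{regular} if on each compact set it is Lipschitz in $(x,p)$, uniformly in $r$. Set
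\[
\zeta^\eta=(D_xH^\eta,D_pH^\eta)\ \text{ if $H$ is regular},\qquad
\zeta^\eta=\Big(0,\frac{D_pH^\eta}{\max\{1,|D_pH^\eta|\}}\Big)\ \text{ otherwise}.
\]
For $z=(x,r,p)$, let $\partial H(z)$ be the set of all limits $(\xi,q)$ of $\zeta^{\eta_j}(z_j)$ with $\eta_j\to0$ and $z_j\to z$.
The map $\partial H$ is locally bounded and has a closed graph. If $H\in C^1$, then $\partial H=\{(D_xH,D_pH)\}$.

A \emph{test function} is a smooth $\phi(x,r,p)$ that is convex in $p$. If $H$ is not regular, we also require $\phi$ to be independent of $p$. We write
\[
X\phi(z,\xi,q)=q\cdot\big(D_x\phi(z)+\phi_r(z)p\big)-\xi\cdot D_p\phi(z).
\]

\begin{defn}\label{def:M}
A \emph{flat Mather measure} is a compactly supported probability measure $\mu$ on the graph of $\partial H$ such that
\begin{itemize}
\item[(i)] for some $\delta>0$, $H(x,r+t,p)=0$ on $\supp\mu$ for all $|t|\le\delta$;
\item[(ii)] $\int X\phi\,d\mu\ge0$ for every test function $\phi$.
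\end{itemize}
The sets $\cM$ and $\cM_0$ are obtained from these measures as in the Introduction.
\end{defn}

\begin{rem}\label{rem:def}
By mollification, (ii) extends to $C^1$ test functions. It is an equality whenever $-\phi$ is a test function too.

Under (A3), each $H^\eta$ is convex in $p$. Hence $q$ is a positive multiple of a subgradient of $H(x,r,\cdot)$ at $p$, and is a subgradient if $H$ is regular.
In the latter case, the test functions $\phi(x)$ and $\phi=r$ show that $\mu$ is closed in the sense of Ma\~n\'e \cite{Ma} and has zero action.

For smooth $H(x,p)$, the measures of \cite{CGT} satisfy $\int X\phi\,d\mu=\sum_{j,k}\int\phi_{p_jp_k}\,dm_{jk}$ for a nonnegative matrix of measures $(m_{jk})$. Condition (ii) retains the sign of the right-hand side.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $K=\{u-v=m\}$ and $w=v+m/2$, and let $R$ be a Lipschitz constant of $u$.
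Let $\Gamma$ be the compact set of points $(x,w(x),p,\xi,q)$ in the graph of $\partial H$ such that
\[
x\in K,\qquad |p|\le R,\qquad H(x,r,p)=0\ \text{ for all } r\in[v(x),u(x)].
\]
We show that for every test function $\phi$ there is a point of $\Gamma$ at which $X\phi\ge0$.
Lemma \ref{lem:HB} then gives a flat Mather measure on $\Gamma$, with $\delta=m/2$.
Its marginal is supported in $K$, and it belongs to $\cM_0$ because $w<u$ on $K$. The other assertions follow at once.

\smallskip
\emph{Step 1. Doubling the variables.}
Fix $\phi$. For $\tau\in(0,1)$, choose $\ep\in(0,\tau]$ so that
\begin{equation}\label{eq:mod}
|H(x,r,p)-H(y,r,p)|\le\tau^2\quad\text{if }|x-y|\le\ep R,\ |r|\le\|w\|_\infty,\ |p|\le R.
\end{equation}
Let $\ell$ be the Legendre transform of $\phi^\tau=\phi+\frac\ep2|p|^2$. By periodicity and superlinearity,
\[
\Phi(x,y)=u(x)-w(y)-\tau\ell\Big(y,w(y),\frac{x-y}\tau\Big)
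\]
attains its maximum over $\R^n\times\R^n$ at some $(x_\tau,y_\tau)$ with $y_\tau\in[0,1]^n$.
Put $r_\tau=w(y_\tau)$ and $p_\tau=D_\omega\ell(y_\tau,r_\tau,\frac{x_\tau-y_\tau}\tau)$.
Then $p_\tau\in D^+u(x_\tau)$, so $|p_\tau|\le R$ and $z_\tau=(y_\tau,r_\tau,p_\tau)$ stays bounded.
For small $\tau$, Lemma \ref{lem:step} gives $p'_\tau\in D^-w(y_\tau)=D^-v(y_\tau)$ with
\begin{equation}\label{eq:incr}
\frac{x_\tau-y_\tau}\tau=D_p\phi(z_\tau)+\ep p_\tau,\qquad
\frac{p'_\tau-p_\tau}\tau=D_x\phi(z_\tau)+\phi_r(z_\tau)p_\tau+O(\tau).
\end{equation}
The viscosity inequalities read
\begin{equation}\label{eq:visc}
H(x_\tau,u(x_\tau),p_\tau)\le0\le H(y_\tau,v(y_\tau),p'_\tau).
\end{equation}

\smallskip
\emph{Step 2. The limit point.}
Take $y\in K$ and $x=y+\tau D_p\phi(y,w(y),0)$. For this pair $\ell=-\phi(y,w(y),0)$, so $\max\Phi\ge m/2-C\tau$, with $C$ independent of $\tau$.
At the maximum point, $\ell=p_\tau\cdot D_p\phi^\tau(z_\tau)-\phi^\tau(z_\tau)$ is bounded. Therefore
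\[
u(x_\tau)-w(y_\tau)\ge m/2-C\tau .
\]
Along a subsequence $\tau\to0$, we thus have $z_\tau\to\bar z=(\bar x,w(\bar x),\bar p)$ with $\bar x\in K$.
By \eqref{eq:incr} and \eqref{eq:visc}, $H(\bar x,u(\bar x),\bar p)\le0\le H(\bar x,v(\bar x),\bar p)$.
By (A2), $H(\bar x,\cdot,\bar p)$ vanishes on $[v(\bar x),u(\bar x)]$.

\smallskip
\emph{Step 3. The sign of $X\phi$.}
For small $\tau$ we have $v(y_\tau)<r_\tau<u(x_\tau)$. Hence \eqref{eq:visc} and (A2) give
\begin{equation}\label{eq:same}
H(y_\tau,r_\tau,p'_\tau)-H(x_\tau,r_\tau,p_\tau)\ge0 .
\end{equation}
Choose $\eta\le\tau$ with $|H^\eta-H|\le\tau^2$ on a fixed compact set containing all the points involved.

If $H$ is regular, the mean value theorem gives points $\tilde z_\tau\to\bar z$ with
\[
D_xH^\eta(\tilde z_\tau)\cdot\frac{y_\tau-x_\tau}\tau+D_pH^\eta(\tilde z_\tau)\cdot\frac{p'_\tau-p_\tau}\tau\ge-2\tau .
\]
If $H$ is not regular, then $D_p\phi=0$, so $|x_\tau-y_\tau|\le\ep R$. By \eqref{eq:mod}, we may replace $x_\tau$ by $y_\tau$ in \eqref{eq:same} at the cost of $\tau^2$. The mean value theorem in $p$ gives points $\tilde z_\tau\to\bar z$ with
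\[
D_pH^\eta(\tilde z_\tau)\cdot\frac{p'_\tau-p_\tau}\tau\ge-3\tau .
\]
This remains true after the left-hand side is divided by $\max\{1,|D_pH^\eta(\tilde z_\tau)|\}$.

In both cases, $\zeta^\eta(\tilde z_\tau)$ converges along a further subsequence to some $(\xi,q)\in\partial H(\bar z)$. Then $(\bar z,\xi,q)\in\Gamma$, and \eqref{eq:incr} yields $X\phi(\bar z,\xi,q)\ge0$.
\end{proof}

\begin{rem}\label{rem:loc}
The proof allows us to shrink $\Gamma$ by requiring that $(x,p)$ lie in the closures of the graphs of both $D^+u$ and $D^-v$. This is useful when one solution is known.
\end{rem}

\subsection{Proof of Theorem \ref{thm:sharp}}
In the convex case, each flat Mather measure generates a supersolution.

\begin{lem}\label{lem:super}
Assume {\rm (A1)--(A3)}. Let $\mu$ be a flat Mather measure, and let $\Sigma$ be the projection of $\supp\mu$ to the variables $(x,r)$. For all large $\Lambda$,
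\[
v(x)=\min_{(y,r)\in\Sigma}\{r+\Lambda\dist(x,y)\}
\]
is a supersolution to {\rm (E)}.
\end{lem}

\begin{proof}
By (A1) and (A2), for large $\Lambda$ we have $H>0$ whenever $|p|\ge\Lambda$ and $r\ge\min_\Sigma r$.
Let $\chi\in C^\infty(\T^n)$ be such that $v-\chi$ has a strict global minimum $0$ at $x_0$. Suppose that $H(x_0,v(x_0),D\chi(x_0))<0$.
By \eqref{eq:cone}, the minimum defining $v(x_0)$ is attained with $y=x_0$, so $(x_0,v(x_0))\in\Sigma$.

On $\Sigma$ we have $r-\chi(x)\ge v(x)-\chi(x)\ge0$, and $r-\chi(x)$ vanishes only at $(x_0,v(x_0))$.
Hence there is $\theta>0$ such that $H(x,r,D\chi(x))<0$ on $\Sigma\cap\{r-\chi(x)\le\theta\}$.
At the points of $\supp\mu$ above this set, $H(x,r,p)=0$. The subgradient inequality and Remark \ref{rem:def} then give $q\cdot(p-D\chi(x))>0$.

Take a smooth $F$ with $F'>0$ on $(-\infty,\theta)$ and $F'=0$ on $[\theta,\infty)$, and let $\phi=F(r-\chi(x))$. Then
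\[
X\phi=F'(r-\chi(x))\;q\cdot(p-D\chi(x))
\]
is nonnegative on $\supp\mu$ and positive at some point of it. So $\int X\phi\,d\mu>0$. This is impossible, since $-\phi$ is a test function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (b), and suppose that $u,v$ are as in (a) with $m=\max(u-v)>0$.
By Theorem \ref{thm:main} and (b), some $\nu\in\ol\cN$ is supported in $\{u-v=m\}$.
Then $\int(u-v)\,d\nu>0$, whereas this integral is nonpositive on $\ol\cN$. Thus (a) holds.

Next let $\nu_0\in\cM_0$. It comes from a flat Mather measure $\mu$ and a subsolution $w$ with $m:=\max_{(y,r)\in\Sigma}(w(y)-r)>0$.
Take $v$ from Lemma \ref{lem:super}, with $\Lambda$ larger than the Lipschitz constant $R$ of $w$. Then
\[
\max(w-v)=m,\qquad w(x)-v(x)\le m-(\Lambda-R)\dist(x,\supp\nu_0).
\]
Suppose that no measure in the compact set $\ol\cN$ is supported in $\supp\nu_0$.
Then there is $m'\in[0,m)$ with $\int(w-v)\,d\nu\le m'$ for all $\nu\in\cN$, and the pair $w-m'$, $v$ violates (a). So (a) implies (b).

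For large $C$, Perron's method gives one solution between $w$ and $v+C$, and another between $w-C$ and $v$. They differ at every point where $w>v$.
Hence $\cM_0\neq\emptyset$ implies nonuniqueness. The converse follows from Theorem \ref{thm:main}.
\end{proof}

\section{Some examples with nonconvex Hamiltonians}\label{sec:ex}

We first show that the inequality in Definition \ref{def:M}(ii) cannot be replaced by invariance. That noninvariant measures occur was already observed in \cite{CGT}.

\begin{ex}\label{ex:diss}
Let $n=1$ and
\[
H(x,p)=(p^2+\cos2\pi x)\big((p-1)^2-\sin2\pi x\big)\big((p+1)^2+\sin2\pi x\big).
\]
Define periodic functions by
\[
u_\pm(x)=\int_0^{|x|}\big(1\pm\sqrt{\sin2\pi t}\big)\,dt\quad\text{for }|x|\le\tfrac12 .
\]
They are classical solutions away from $0$ and $\frac12$.
At $0$, we have $D^+u_\pm=\emptyset$, $D^-u_\pm=[-1,1]$, and $H(0,p)=(p^2+1)(p^2-1)^2\ge0$.
At $\frac12$, we have $D^-u_\pm=\emptyset$, $D^+u_\pm=[-1,1]$, and $H(\frac12,p)=(p^2-1)^3\le0$ on that interval.
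So $u_\pm$ are solutions.

The difference $u_--u_+$ vanishes at $0$ and is negative elsewhere.
The only zeros of $H$ above $x=0$ are $p=\pm1$, and $H_x(0,\pm1)=\mp16\pi\neq0$.
Thus no invariant probability measure on $\{H=0\}$ projects to $\delta_0$.
By compactness, there is $\theta>0$ such that $\int(u_-+\theta)\,d\mu\le\int u_+\,d\mu$ for all invariant probability measures $\mu$ on $\{H=0\}$.
Nevertheless, $u_-(0)+\theta>u_+(0)$.
The measure given by Theorem \ref{thm:main} puts mass $\frac12$ on each of $(x,p)=(0,\pm1)$, as the test functions $\pm p$ show.
\end{ex}

In the next example, test functions that are nonlinear in $p$ allow us to compute $M$ in any dimension.

\begin{ex}\label{ex:well}
Let $H=h(p)-V(x)+f(r)$ with $h(p)=(|p|^2-1)^2$. Here $0\le V\in C^2(\T^n)$, and $f\in C(\R)$ is zero on $(-\infty,0]$ and strictly increasing on $[0,\infty)$. We claim that
\[
M=\{V=0\}\cup\{V=1,\ DV=0\}.
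\]
Each point $x$ of the right-hand side carries a flat Mather measure, namely a Dirac mass with $r=-1$, and with $|p|=1$ or $p=0$, respectively.

Conversely, let $\mu$ be a flat Mather measure. On its support, $r<0$, $h(p)=V(x)$ and $(\xi,q)=(-DV,Dh)$. Use the $C^1$ test functions
\[
\phi_\ep=e^{-r}\big(1+G/\ep\big)_+^2,\qquad G=(|p|^2-1)_+^2-V(x).
\]
At points of $\supp\mu$ with $|p|\ge1$, we have $G=XG=0$, so $X\phi_\ep=-e^{-r}p\cdot Dh$.
At points with $|p|<1$, we have $G=-V<0$ and $|XG|=|Dh\cdot DV|\le CV$, because $|Dh|\le4\sqrt V$ and $|DV|\le C\sqrt V$.
There, $X\phi_\ep$ is bounded uniformly in $\ep$ and vanishes once $\ep\le V(x)$. Dominated convergence gives
\[
\int_{\{|p|\ge1\}}e^{-r}\,p\cdot Dh\,d\mu\le0 .
\]
Since $p\cdot Dh=4|p|^2(|p|^2-1)$, it follows that $|p|\le1$ on $\supp\mu$.
The test function $r$ now gives $|p|\in\{0,1\}$, so $Dh=0$ and $V\in\{0,1\}$ on $\supp\mu$.
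Finally, the test function $-DV(x)\cdot p$ gives $\int|DV|^2\,d\mu\le0$. This proves the claim.

If $V(y)=0$ for some $y$ and $\max V\ge1$, then (E) has infinitely many solutions.
Indeed, let $d$ be the distance to $\{V\ge1\}$ with weight $a=(1-\sqrt V)_+^{1/2}$. Every $p\in D^-d(x)$ has $|p|=a(x)$, so $-d-t$ is a subsolution for each $t\ge0$.
It lies below $\Lambda\dist(\cdot,y)-t$, which is a supersolution for large $\Lambda$, and Perron's method applies.
\end{ex}

\begin{ex}\label{ex:extra}
Let $H=|p-P|^2(|p|^2+r)$ with $P\ne0$. Testing at a maximum and at a minimum shows that $0$ is the only solution.
However, every Dirac mass at a point $(x,-1,P)$ is a flat Mather measure, so $\cM_0\ne\emptyset$.
Thus Theorem \ref{thm:sharp} fails without (A3). Here the extra measures are excluded by Remark \ref{rem:loc}.
\end{ex}

\section{The non-monotone case}\label{sec:nonmon}

The idea is to slide $v$ up to $u$ through supersolutions. We use a one-step version of the contact Lax-Oleinik semigroup (compare \cite{WWY}), generated by a test function instead of $H$.

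\begin{proof}[Proof of Theorem \ref{thm:nonmon}]
Suppose that there is no such measure. By Lemma \ref{lem:HB}, some $\psi$ as in \eqref{eq:sub} satisfies $B\psi>0$ on $Z$. (If $Z=\emptyset$, take $\psi=0$.)
After adding $c(R^2+1-|p|^2)$ with $c>0$ small, we may assume that $\psi$ is uniformly concave in $p$ and that $\psi\ge c$ on $\T^n\times I\times\ol B_R$.
The Legendre transform $\ell$ of $\phi=-\psi$ then satisfies
\begin{equation}\label{eq:ell}
\ell(x,r,\omega)\ge R|\omega|+c\quad\text{for }r\in I .
\end{equation}

Let $\cW$ be the set of $R$-Lipschitz functions $w\not\equiv u$ that satisfy $\min\{u,v\}\le w\le u$ and are supersolutions in $\{w<u\}$.
Both $u$ and $v$ are $R$-Lipschitz, so $\min\{u,v\}\in\cW$. For $w\in\cW$ and $\tau > 0$, set
\[
T_\tau w(x)=\min_{y\in\R^n}\Big\{w(y)+\tau\ell\Big(y,w(y),\frac{x-y}\tau\Big)\Big\}.
\]
By \eqref{eq:ell}, $T_\tau w\ge w+c\tau$.
For a minimizer $y$, the vector $\omega=(x-y)/\tau$ satisfies $\ell(y,w(y),\omega)\le R|\omega|+\ell(x,w(x),0)$.
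So $\omega$ and $p=D_\omega\ell(y,w(y),\omega)$ are bounded independently of $w,x,\tau$.
In particular, $T_\tau w(x)$ is continuous in $(\tau,x)$ and tends to $w$ uniformly as $\tau\to0$.
Note also that $T_\tau w$ is touched from above at $x$ by a smooth function with gradient $p$.

\smallskip
\emph{Step 1.} We claim that there is $\tau_0>0$, independent of $w\in\cW$, such that
\begin{equation}\label{eq:strict}
0<\tau\le\tau_0,\quad T_\tau w(x)\le u(x)\qquad\Longrightarrow\qquad H(x,T_\tau w(x),p)>0 .
\end{equation}
Indeed, \eqref{eq:ell} gives $u(x)\ge w(y)+R|x-y|+c\tau$. Hence $v(y)\le w(y)<u(y)$.
With $p'\in D^-w(y)$ from Lemma \ref{lem:step}, the point $z'=(y,w(y),p')$ therefore lies in the compact set
\[
Z^+=\{x\in\ol\Omega,\ v(x)\le r\le u(x),\ |p|\le R,\ H\ge0\}.
\]
By the same lemma,
\[
(x,T_\tau w(x),p)-z'=\tau\big(-D_p\psi,\ \psi-p'\cdot D_p\psi,\ D_x\psi+\psi_rp'\big)+O(\tau^2),
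\]
where $\psi$ and its derivatives are evaluated at $z'$. Consequently,
\[
H(x,T_\tau w(x),p)=H(z')+\tau B\psi(z')+o(\tau),
\]
uniformly in $w$ and $x$.
Since $B\psi>0$ on $Z=Z^+\cap\{H=0\}$, there is $c_1>0$ with $H+\tau B\psi\ge c_1\tau$ on $Z^+$ for all small $\tau$. This proves \eqref{eq:strict}.

\smallskip
\emph{Step 2.} The number $\max(u-T_\tau w)$ is positive for small $\tau$, and it cannot vanish for $\tau\in(0,\tau_0]$.
Otherwise, at a contact point $x$ we would have $p\in D^+u(x)$, contradicting \eqref{eq:strict}.
Thus $g=T_{\tau_0}w$ is below $u$ somewhere. Since $D^-g(x)\subset\{p\}$, \eqref{eq:strict} also shows that $g$ is a supersolution in $\{g<u\}$. Set
\[
\tilde g(x)=\min_y\{g(y)+R\dist(x,y)\},\qquad \tilde w=\min\{u,\tilde g\}.
\]
Then $w+c\tau_0\le\tilde g\le g$. Let $\tilde g(x)<u(x)$ and $\tilde p\in D^-\tilde g(x)$.
Either $\tilde g(x)=g(x)$, and then $\tilde p\in D^-g(x)$, or else $|\tilde p|\ge R$ by \eqref{eq:cone}.
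In both cases $H(x,\tilde g(x),\tilde p)\ge0$. Therefore $\tilde w\in\cW$, and
\[
0<\max(u-\tilde w)\le\max(u-w)-c\tau_0 .
\]
Iterating this inequality gives a contradiction.
\end{proof}

\section{Further analysis of the adjoint measures}\label{sec:ad}

\subsection{Preliminaries}
We recall the construction in \cite[Section 5]{JMT}. Given a solution $U$, let $w=w^\ep$ solve
\begin{equation}\label{eq:C}
\ep w_t+H(x,w,Dw)=\ep^4\Delta w\quad\text{in }\T^n\times(0,1),
\end{equation}
with $w(\cdot,0)$ the mollification of $U$ at scale $\ep^4$. The linearization at $w$ is
\[
\cL g=\ep g_t+H_r\,g+D_pH\cdot Dg-\ep^4\Delta g .
\]
Let $\sigma\ge0$ solve $\cL^*\sigma=0$ with $\sigma(\cdot,1)=\delta_{x_0}$, and put $\nu^\ep=\int_0^1\sigma(\cdot,t)\,dt$.
The set $\cM_\ad$ consists of all weak limits of $\nu^\ep$ along sequences $\ep\to0$, for all $U$ and $x_0$. Integration by parts gives
\begin{equation}\label{eq:dual}
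\ep\frac d{dt}\int_{\T^n}g\sigma\,dx=\int_{\T^n}(\cL g)\sigma\,dx .
\end{equation}
In particular, $a(t)=\int\sigma(x,t)\,dx$ satisfies $\ep a'=\int H_r\sigma\,dx\ge0$ and $a\le1$.
We also use \cite[Lemmas 5.3 and 5.4]{JMT}, whose proofs involve no convexity:
\begin{equation}\label{eq:close}
\|Dw^\ep\|_\infty\le C,\qquad\|w^\ep-U\|_\infty\le C\ep .
\end{equation}

\subsection{Proof of Proposition \ref{prop:ad}}
\begin{proof}
Suppose that $m=\max(u_1-u_2)=(u_1-u_2)(x_0)>0$.
For $s\in[0,m/2]$, let $U_s$ be the largest subsolution below $u_2+s$. It is a solution, and
\[
\max\{u_2,\ u_1-m+s\}\le U_s\le u_2+s,\qquad 0\le U_{s+h}-U_s\le h\quad(h\ge0).
\]
In particular, $U_s(x_0)=u_2(x_0)+s$. Let $w_s,\sigma_s,a_s,\nu_s^\ep$ be associated with $U_s$ and $x_0$.

We first find $s$ for which no mass is lost.
By comparison, $s\mapsto w_s(x_0,1)$ is nondecreasing and $1$-Lipschitz. Let $\theta_\ep(s)$ be its derivative.
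Again by comparison, $w_{s+h}$ lies below the solution of \eqref{eq:C} with initial datum $w_s(\cdot,0)+h$.
The derivative in $h$ of the latter solution at $h=0$ solves $\cL g=0$ with $g(\cdot,0)=1$. So \eqref{eq:dual} gives, for a.e.\ $s$,
\[
\theta_\ep(s)\le a_s(0)\le\nu_s^\ep(\T^n)\le1 .
\]
By \eqref{eq:close} for $s=0$ and $s=m/2$, we have $\int_0^{m/2}\theta_\ep\,ds\to m/2$. Thus $\theta_\ep\to1$ in $L^1$.
We can therefore fix $s$ and a sequence $\ep\to0$ along which $\nu_s^\ep$ converges to a \emph{probability} measure $\nu\in\cM_\ad$.

Let $W$ solve \eqref{eq:C} for $U=u_1$, and let $g=W-w_s$. Where $g>0$, (A2) and (A3) give
\[
\ep g_t+D_pH(x,w_s,Dw_s)\cdot Dg-\ep^4\Delta g\le0 .
\]
Hence $G=g_+^3$ satisfies $\cL G\le H_rG$, with $\cL$ taken at $w_s$. By \eqref{eq:dual},
\[
G(x_0,1)\le\int_{\T^n}G(x,t)\sigma_s(x,t)\,dx+\|G\|_\infty(1-a_s(t)).
\]
Integrate in $t$ and let $\ep\to0$ to obtain $(m-s)^3\le\int(u_1-U_s)_+^3\,d\nu$.
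Since $u_1-U_s\le m-s$, equality holds in this last bound on $\supp\nu$.
As $U_s\ge u_2$, we conclude that $\int(u_1-u_2)\,d\nu\ge m-s>0$, a contradiction.
\end{proof}

\subsection{The prototype equation}
\begin{proof}[Proof of Proposition \ref{prop:prot}]
Only bounded values of $r$ are involved, so \eqref{eq:close} applies. By \eqref{eq:C},
\[
\cL w=(k-1)|Dw|^k+V+wf'(w)-f(w),
\]
and $wf'(w)-f(w)\ge0$ by convexity. Hence \eqref{eq:dual} gives
\begin{equation}\label{eq:action}
\int_0^1\!\!\int_{\T^n}\big(|Dw|^k+V\big)\sigma\,dxdt\le\ep\Big(w(x_0,1)-\int_{\T^n}w(x,0)\sigma(x,0)\,dx\Big).
\end{equation}
The right-hand side is $O(\ep)$, so every $\nu\in\cM_\ad$ is supported in $\{V=0\}$.

Now let $V(x_0)=0$. Let $U$ be the distance from $x_0$ with weight $V^{1/k}$, minus a constant large enough that $U<0$.
Then $U$ is a solution with its minimum at $x_0$. For small $\ep$ we have $w<0$, so $a\equiv1$.
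Put $\rho=\ep^{4/3}$, so that $\ep^4/\rho=\rho^2$, and define on $\R^n\times[0,1]$
\[
\ol w(x,t)=U(x_0)+A\sqrt{\rho^2+|x-x_0|^2}+A'\rho^2t/\ep .
\]
For $A$ large, $\ol w\ge w$ at $t=0$, and $|D\ol w|^k\ge V$ where $|x-x_0|\ge\rho$.
Where $|x-x_0|\le\rho$, we have $V\le C\rho^2$. Also, $\ep^4\Delta\ol w\le nA\rho^2$ everywhere.
So $\ol w$ is a supersolution to \eqref{eq:C} for $A'$ large, with $A,A'$ independent of $\ep$.
By comparison, $w(x_0,1)\le U(x_0)+C\ep^{4/3}$.

Since $w(\cdot,0)\ge U(x_0)$, the right-hand side of \eqref{eq:action} is at most $C\ep^{7/3}$. H\"older's inequality and $k\ge2$ give
\[
\int_0^1\!\!\int_{\T^n}|D_pH|\,\sigma\,dxdt\le C\ep^{\frac73\cdot\frac{k-1}k}\le C\ep^{7/6}.
\]
For $\chi\in C^2(\T^n)$ and all $t$, \eqref{eq:dual} now yields
\[
\Big|\int_{\T^n}\chi(x)\sigma(x,t)\,dx-\chi(x_0)\Big|\le C(\ep^{1/6}+\ep^3).
\]
Therefore $\nu^\ep$ converges to $\delta_{x_0}$.
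\end{proof}

\end{document}
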